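\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\R}{{\mathbf R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\vp}{\varphi}
\newcommand{\jb}[1]{\left\langle #1\right\rangle}
\newcommand{\Res}{{\mathcal R}}
\newcommand{\be}{{\mathbf e}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[Cubic wave equations outside planar obstacles]
{The lifespan of cubic waves outside a planar obstacle:\\
optimal geometry and optimal constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{35L70, 35L20, 35B44}

\begin{document}
\maketitle

\begin{abstract}
We study small smooth solutions of systems of cubic wave equations outside an obstacle in the plane. Almost global existence is shown to hold for all such systems if and only if the cut-off resolvent of the obstacle is polynomially bounded. For these obstacles we prove $\liminf\ve^2\log T_\ve\ge\tau_*$, where $\tau_*$ is determined by the radiation field of the data. For scalar semilinear equations with a homogeneous cubic nonlinearity we prove $\lim\ve^2\log T_\ve=\tau_*$ for all data.
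\end{abstract}

{\it Keywords}. Exterior problem, Lifespan, Trapping, Radiation field, Blow-up

\section{Introduction and statement of main results}

Let ${\mathcal O}\subset\R^2$ be a non-empty compact obstacle with smooth boundary such that $\Omega=\R^2\setminus{\mathcal O}$ is connected. Writing $\Box=\pa_t^2-\Delta$ and $\pa=(\pa_0,\pa_1,\pa_2)=(\pa_t,\nabla)$, we study the following problem for $u=(u_1,\dots,u_N)$:
\begin{align}
&\Box u=F(\pa u,\nabla\pa u) &&\text{in }(0,\infty)\times\Omega,\label{p1}\\
&u=0 &&\text{on }(0,\infty)\times\pa\Omega,\label{p2}\\
&u(0)=\ve\phi,\quad \pa_tu(0)=\ve\psi &&\text{in }\Omega.\label{p3}
\end{align}
The function $F$ is smooth, and $F(Y)=O(|Y|^3)$ near $Y=0$. Its linearization has the principal part $\sum_{j=1}^2\sum_{b=0}^2a^{jb}(Y)\pa_j\pa_b$ with $a^{12}=a^{21}$, and we require the matrices $a^{jb}$ to be symmetric. The data belong to $C_0^\infty(\overline\Omega;\R^N)$ and satisfy the compatibility conditions of all orders for every small $\ve>0$. These hypotheses are in force throughout. The lifespan of the smooth solution is denoted by $T_\ve$.

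Kubo \cite{K14} proved that $T_\ve\ge\exp(C\ve^{-2})$ for some $C>0$ when ${\mathcal O}$ is star-shaped. Global existence under null conditions was obtained later by Kubo \cite{K13} and by Hou, Yin and Yuan \cite{HYY}. Recently Hou and Yin \cite{HY} extended Kubo's bound, again for star-shaped obstacles, to scalar quasilinear equations containing quadratic null forms. Some trapping is allowed in three dimensions (see Metcalfe and Sogge \cite{MS}), but we know of no such result in the plane.

For the Cauchy problem, the constant in the lower bound can be expressed through the radiation field. This goes back to John \cite{J} and H\"ormander \cite{H}; for cubic equations in the plane see Godin \cite{G} and Hoshiga \cite{Ho}. Alinhac \cite{A} proved the matching upper bound for scalar quasilinear equations and generic data. In exterior domains, lower bounds of this precise kind are due to Katayama and Kubo \cite{KK} in three dimensions, and to Ding, Hou and Yin \cite{DHY} for quadratic equations in the plane. An exact limit for scalar quasilinear equations is announced in \cite[Remark 1.4]{HY}. For semilinear equations, the matching upper bounds known to us concern radial solutions, even without an obstacle.

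Two questions thus arise from \cite{K14}: for which obstacles is the theorem true, and what is the best constant? To answer the first, let $\Res(\lambda)=(-\Delta-\lambda^2)^{-1}$ be the Dirichlet resolvent, extended from ${\rm Im}\,\lambda>0$ to the real axis. Our condition is:
\begin{itemize}
\item[(H)] For each $\chi\in C_0^\infty(\R^2)$ there are $C$ and $n$ such that
\[
\|\chi\Res(\lambda)\chi\|_{L^2\to L^2}\le C\lambda^n\qquad(\lambda\ge1).
\]
\end{itemize}
It holds for non-trapping obstacles \cite[Theorem 4.43]{DZ}, and for finite unions of strictly convex obstacles under Ikawa's no-eclipse condition \cite{V}. It fails for certain obstacles with an elliptic cavity \cite{BC}.

To answer the second, put $x=r\omega$, $\omega=(\cos\theta,\sin\theta)$, $\hat\omega=(-1,\omega)$ and $\sigma=r-t$. Let $v$ solve the linear problem $\Box v=0$, $v|_{\pa\Omega}=0$, with data $(\phi,\psi)$. We shall see that under (H) the radiation field
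\[
P_0(\sigma,\theta)=-\lim_{r\to\infty}r^{1/2}(\pa_tv)(r-\sigma,r\omega)
\]
exists, is smooth, and decays with all its derivatives as $|\sigma|\to\infty$. With $F^{(3)}$ the cubic part of $F$, H\"ormander's reduced system is
\begin{equation}\label{red}
-2\pa_\tau P=G(\theta,P,\pa_\sigma P):=F^{(3)}(\hat\omega P,\ \omega\otimes\hat\omega\,\pa_\sigma P),\qquad P|_{\tau=0}=P_0 .
\end{equation}
Let $\tau_*$ be the supremum of all $\tau_0$ such that \eqref{red} has a solution on $[0,\tau_0]\times\R\times S^1$ which is bounded together with each of its derivatives. Differentiation in $\sigma$ makes \eqref{red} a quasilinear symmetric hyperbolic system, so $0<\tau_*\le\infty$ by \cite{Ka}. The norm $|\cdot|_m$ below is defined in Section 2.

\begin{theorem}\label{T1}
Assume {\rm(H)}. Then
\begin{equation}\label{low}
\liminf_{\ve\to0}\ \ve^2\log T_\ve\ge\tau_* .
\end{equation}
Moreover, for every $\tau_0<\tau_*$ and $m\ge0$, and for small $\ve$,
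\begin{equation}\label{prof}
\bigl|\ve^{-1}r^{1/2}\pa u-\hat\omega P(\ve^2\log t,r-t,\theta)\bigr|_m\le C\ve^{1/25}
\end{equation}
when $\ve^{-1}\le t\le\exp(\tau_0\ve^{-2})$ and $|r-t|\le t^{1/2}$. If the null condition $G\equiv0$ holds, then $T_\ve=\infty$ for small $\ve$.
\end{theorem}

The next theorem shows that the constant is optimal. It needs no symmetry, sign or non-degeneracy condition on the data.

\begin{theorem}\label{T2}
Assume {\rm(H)}. Let $N=1$, let $F=F(\pa u)$ be a homogeneous cubic polynomial, and put $g(\theta)=-F(\hat\omega)$. Then, with $1/0=\infty$,
\[
\lim_{\ve\to0}\ve^2\log T_\ve=\tau_*=\Bigl(\max_{\sigma,\theta}\,g(\theta)P_0(\sigma,\theta)^2\Bigr)^{-1}.
\]
\end{theorem}

For $F=(\pa_tu)^3$, the example considered in \cite{K14}, the limit is $1/\max P_0^2$. The last theorem shows that the class of obstacles is optimal as well.

\begin{theorem}\label{T3}
Suppose that {\rm(H)} fails. Then there are admissible data for the system
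\begin{equation}\label{ex}
\Box u_1=0,\qquad \Box u_2=(\pa_tu_1)^3,\qquad \Box u_3=|\pa u_2|^6+(\pa_tu_3)^4
\end{equation}
such that $T_\ve\le3\ve^{-15}$ along a sequence $\ve\to0$. Consequently, $\liminf\ve^2\log T_\ve>0$ holds for all $N$, $F$ and $(\phi,\psi)$ if and only if {\rm(H)} holds.
\end{theorem}

Equality in \eqref{low} is false for general $F$. For example, $F=(\pa_tu)^3/(1+(\pa_tu)^4)$ has the same $\tau_*$ as $(\pa_tu)^3$, but $T_\ve=\infty$. Indeed, $F'$ and $F''$ are bounded, so the energy estimates for $u$, $\pa_tu$, $\pa_t^2u$ close linearly by $\|\vp\|_{L^4}^2\le C\|\vp\|_{L^2}\|\nabla\vp\|_{L^2}$, and they bound $\pa u$. Still, $\tau_*$ has a meaning for every $F$. If $\tau_*<\infty$, then some $C^m$ norm of $P$ is unbounded as $\tau\uparrow\tau_*$, and \eqref{prof} shows that $\ve^{-1}t^{1/2}|\pa u|_m$ cannot stay bounded, uniformly in $\ve$, up to that slow time. We do not prove the formation of shocks for quasilinear equations, and we do not treat quadratic terms.

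The proof of Theorem \ref{T1} uses the cut-off method of Shibata and Tsutsumi \cite{ST} and Kubo's observation that time derivatives decay faster near the obstacle. The main new point is that a pointwise assumption on a few derivatives controls the generalized energies of every order, with arbitrarily small growth and without any use of local energy decay. Interpolation then makes a finite loss of derivatives in the local decay harmless. For Theorem \ref{T2} we avoid the first singularity of \eqref{red}, which may be degenerate. We go instead to a slightly later point at which the blow-up surface is space-like, and prove that the blow-up there is stable. For Theorem \ref{T3} we use quasimodes to keep a fixed datum trapped for a long time.

Sections 2 and 3 contain the notation and some lemmas, and Section 4 the linear estimates. The three theorems are proved in Sections 5, 6 and 7. Local energy decay and the stability of blow-up are treated in the appendices.

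\section{Notation}

We write $\jb s=(1+|s|^2)^{1/2}$, $B_b=\{r<b\}$, $\Omega_b=\Omega\cap B_b$, and $\|\cdot\|$ for the $L^2$ norm in space. We may assume that ${\mathcal O}\subset B_1$ and that the data are supported in $B_R$, $R\ge2$. The solutions then vanish for $r\ge t+R$. We put
\[
Z=(\pa_t,\pa_1,\pa_2,\pa_\theta),\qquad |\vp|_m=\sum_{|\alpha|\le m}|Z^\alpha\vp|,\qquad \mu=\min\{\jb r,\jb{t-r}\}.
\]
The fields $Z$ commute with $\Box$. For $r\ge2$, the norm $|\cdot|_m$ is equivalent to the one formed with $\pa_t,\pa_r,\pa_\theta$. We fix a smooth radial function $\zeta$ with $\zeta=0$ for $r\le1$ and $\zeta=1$ for $r\ge2$.

A {\it source} is a smooth function on $(-\infty,T]\times\overline\Omega$, or on $(-\infty,T]\times\R^2$, which vanishes for $t\le0$ and for $r\ge t+R$. We denote by $S[f]$ the solution of $\Box z=f$, $z|_{\pa\Omega}=0$, which vanishes for $t\le0$. The corresponding solution in $\R^2$ is $S_0[f]$. No constant below depends on $T$.

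\section{Preliminaries}

We begin with a standard elliptic estimate. In \cite[Lemma 3.1]{K14} the shape of ${\mathcal O}$ serves only to prove Poincar\'e's inequality on $\Omega_b$, which holds for any of our obstacles.

\begin{lemma}\label{ell}
If $\vp\in C_0^\infty(\overline\Omega)$ vanishes on $\pa\Omega$, then
\[
\|\nabla\vp\|_{H^{k+1}}\le C_k(\|\Delta\vp\|_{H^k}+\|\nabla\vp\|).
\]
\end{lemma}

The next lemma, proved in Appendix A, is the only place where (H) enters the proof of Theorem \ref{T1}.

\begin{lemma}\label{loc}
Assume {\rm(H)}. For $b\ge2$ and $m\ge0$ there are $m'$ and $C$ with the following property. If $0\le\rho\le1$ and the source $f$ vanishes for $r\ge b$, then
\[
\jb t^\rho|S[f](t,x)|_m\le C\sup_{s\le t,\,y}\jb s^\rho|f(s,y)|_{m'}\qquad(r\le2b).
\]
\end{lemma}

For the Cauchy problem we quote weaker forms of \cite[Lemmas 3.4 and 3.5]{K14}, which build on work of Di Flaviano and of Hoshiga and Kubo. For \eqref{fr2} see also \cite[Section 2.2]{HY}.

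\begin{lemma}\label{free}
Let $f$ be a source on $\R^2$, $m\ge0$ and $\delta>0$. Then
\begin{align}
|S_0[f]|&\le C\jb t^{-1/2}\sup_{s\le t,\,y}\jb s^{3/2}\mu^{6/5}|f|\qquad(r\le2),\label{fr1}\\
|\pa S_0[f]|_m&\le C\jb t^{-1/2+\delta}\jb{t-r}^{-1/2}\sup_{s\le t,\,y}\jb s^{3/2}\mu\,|f|_{m+1}.\label{fr2}
\end{align}
\end{lemma}

We also need Moser's inequality, including a version with the rotation.

\begin{lemma}\label{moser}
Consider either the fields $\pa_1,\pa_2$ on $\Omega$, or the fields $\pa_1,\pa_2,\pa_\theta$ on $\R^2$. If $D_1,\dots,D_l$ are products of these fields with total length at most $k$, then for smooth $X$ of bounded support
\[
\bigl\|\,|D_1X|\cdots|D_lX|\,\bigr\|\le C\|X\|_{L^\infty}^{l-1}\sum_{|D|\le k}\|DX\|.
\]
\end{lemma}

\begin{proof}
The first case is classical. In the second, let $k\ge1$ be the total length and put $n_j=\max_{|D|=j}\|DX\|_{L^{2k/j}}$. The fields are divergence free, so integration by parts gives $n_j^2\le Cn_{j-1}n_{j+1}$ for $0<j<k$. Hence $n_j\le Cn_0^{1-j/k}n_k^{j/k}$, and H\"older's inequality concludes the proof.
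\end{proof}

Our last lemma concerns the reduced system. For functions of $(\sigma,\theta)$ we define
\[
\|d\|_{(k)}^2=\sup_{\sigma_0\in\R}\jb{\sigma_0}^{4/5}\sum_{|\alpha|\le k}\iint e^{-|\sigma-\sigma_0|}|\pa_{\sigma,\theta}^\alpha d|^2\,d\sigma d\theta .
\]
Up to constants, $\|d\|_{(k)}$ dominates $\jb\sigma^{2/5}|\pa^\alpha d|$ for $|\alpha|\le k-2$, and is dominated by the supremum of these quantities over $|\alpha|\le k$.

\begin{lemma}\label{stab}
Let $k\ge6$. Let $Q$ and $d$ be bounded, together with each derivative, on $[\tau',\tau'']\times\R\times S^1$, where $0\le\tau'<\tau''\le\tau_0$. Suppose that $Q$ solves the equation in \eqref{red}, that $Q+d$ solves it with an additional term $e$ on the right, and that $|\pa_{\sigma,\theta}^\alpha d|\le K$ for $|\alpha|\le k-2$. Then
\[
\|d(\tau)\|_{(k)}\le C\Bigl(\|d(\tau')\|_{(k)}+\int_{\tau'}^\tau\|e\|_{(k)}\,d\tau\Bigr),
\]
where $C$ depends only on $G,k,K,\tau_0$ and the bounds for $Q$.
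\end{lemma}

\begin{proof}
The difference of the two nonlinear terms is a polynomial in $(d,\pa_\sigma d)$ without constant term. After at most $k$ differentiations, each monomial has at most one factor with more than $k/2+1$ derivatives, and $k/2+1\le k-2$. Hence for $|\alpha|\le k$
\[
-2\pa_\tau\pa^\alpha d=A\,\pa_\sigma\pa^\alpha d+O\Bigl(\sum_{|\beta|\le k}|\pa^\beta d|\Bigr)+\pa^\alpha e,
\]
where $A$ is the derivative of $G$ in its last argument at $Q+d$. The matrix $A$ is symmetric, because the $a^{jb}$ are, and $A$ and $\pa_\sigma A$ are bounded. Multiply by $e^{-|\sigma-\sigma_0|}\pa^\alpha d$, integrate by parts, and apply Gronwall's inequality for each $\sigma_0$.
\end{proof}

\section{Basic estimates}

We assume (H) in Sections 4--6. We first treat localized sources. It is essential that the term $\jb t^{-1/2}\jb r^{-1}$ below carries no loss in $t$.

\begin{lemma}\label{cpt}
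For $b\ge2$, $m\ge0$ and $0<\delta<1/4$ there are $m'$ and $C$ with the following property. If the source $f$ vanishes for $r\ge b$ and
\begin{equation}\label{two}
|f|_{m'}\le\jb t^{-1/2},\qquad|\pa_tf|_{m'}\le\jb t^{-1+\delta},
\end{equation}
then $|\pa S[f]|_m\le C\jb t^{-1/2}\bigl(\jb{t-r}^{-1/2+2\delta}+\jb r^{-1}\bigr)$.
\end{lemma}

\begin{proof}
Put $z=S[f]$, so that $\pa_tz=S[\pa_tf]$. By Lemma \ref{loc}, $z$ obeys bounds of the form \eqref{two}, of order $m+1$, for $r\le2b$. This proves the claim there.

Let $r\ge2b$. Then $z=\zeta z=S_0[f_1]$, where $f_1=\zeta f-[\Delta,\zeta]z$ is supported in $r\le b$ and obeys \eqref{two} of order $m$, up to a constant. The fundamental solution $E=(2\pi)^{-1}(t^2-r^2)_+^{-1/2}$ satisfies $(t\pa_j+x_j\pa_t)E=0$. Therefore
\[
\pa_jE=-\pa_t(x_jE/t)-x_jE/t^2\qquad(t>0).
\]
Also $|x_j|\le t$ on the support of $E$, and
\[
\int_{|y|\le b}E(t,x-y)\,dy\le C\jb t^{-1/2}\jb{t-r}^{-1/2},
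\]
where the integral vanishes for $t<r-b$. Moving $Z^\alpha$ and the time derivative onto $f_1$, we obtain
\[
|\pa z|_m\le C\int_0^{(t-r+b)_+}\frac{\jb s^{-1+\delta}+\jb{t-s}^{-1}\jb s^{-1/2}}{\jb{t-s}^{1/2}\jb{t-s-r}^{1/2}}\,ds .
\]
If $r\ge t/2$, then $\jb{t-s}\ge c\jb t$, and the two terms contribute $C\jb t^{-1/2}\jb{t-r}^{-1/2+\delta}$ and $C\jb t^{-3/2}$. If $r\le t/2$, the first term contributes at most $C\jb t^{-1+2\delta}$. The second contributes $C\jb t^{-3/2}$ from $s\le t/4$, and from $s\ge t/4$ at most
\[
C\jb t^{-1/2}\int_{r-b}^\infty\jb s^{-3/2}\jb{s-r}^{-1/2}ds\le C\jb t^{-1/2}\jb r^{-1}.\qedhere
\]
\end{proof}

\begin{proposition}\label{main}
For $m\ge0$ and $0<\delta<1/8$ there are $m'$ and $C$ with the following property. If a source $f$ satisfies
\[
|f|\le\jb t^{-3/2}\mu^{-6/5},\qquad|f|_{m'}\le\jb t^{-3/2+\delta}\mu^{-1},
\]
then $|\pa S[f]|_m\le C\jb t^{-1/2}\bigl(\jb t^{4\delta}\jb{t-r}^{-1/2}+\jb r^{-1}\bigr)$.
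\end{proposition}

\begin{proof}
With $w=S_0[\zeta f]$ we have
\[
S[f]=\zeta w+S\bigl[(1-\zeta^2)f+[\Delta,\zeta]w\bigr].
\]
Lemma \ref{free} gives $|\pa w|_{m'-1}\le C\jb t^{-1/2+2\delta}\jb{t-r}^{-1/2}$ everywhere, and $|w|\le C\jb t^{-1/2}$ for $r\le2$. Thus $\zeta w$ obeys the required estimate. The source in the last term satisfies \eqref{two}, up to a constant, with $2\delta$ in place of $\delta$ and with order $m'-2$. So Lemma \ref{cpt} applies to it.
\end{proof}

The function $v$ is smooth, since the linear compatibility conditions follow from the nonlinear ones on dividing by $\ve$ and letting $\ve\to0$. Let $\eta(t)$ be smooth, with $\eta=0$ for $t\le1/2$ and $\eta=1$ for $t\ge1$. Then $\eta v=S[[\Box,\eta]v]$, and this source has compact support. Lemma \ref{cpt} gives, for all $m$ and $\delta>0$,
\begin{equation}\label{lin}
|\pa v|_m\le C\jb t^{-1/2}\bigl(\jb{t-r}^{-1/2+\delta}+\jb r^{-1}\bigr).
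\end{equation}

\section{Proof of Theorem \ref{T1}}

By the standard local theory, the solution continues as long as $(\pa u,\nabla\pa u)$ stays small and a fixed high Sobolev norm stays bounded. Fix $\tau_0<\tau_*$. Let $T<T_\ve$ and $T\le\exp(\tau_0\ve^{-2})$; the second restriction is dropped if $G\equiv0$. Assume that
\begin{equation}\label{B}
|\pa u|_2\le M\ve\jb t^{-1/2}\mu^{-2/5}\qquad\text{on }[0,T]\times\Omega .
\end{equation}
We shall find $M$ such that, for small $\ve$, \eqref{B} implies the same bound with $M/2$.

Constants $C$ may depend on $M$. We write $A\lessapprox A'$ if, for every $\delta>0$, one has $A\le C_\delta\jb t^\delta A'$ for all sufficiently small $\ve$. The required smallness may depend on $\delta$, $M$ and the number of derivatives involved, but not on $T$. Only finitely many such statements are used to improve \eqref{B}. We put $\beta=M\ve\jb t^{-1/2}$ and $Y=(\pa u,\nabla\pa u)$.

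\subsection{Estimates of the energy}
Set
\[
{\mathcal N}_m=\sum_{|\alpha|\le m}\|\pa^\alpha\pa u\|,\qquad{\mathcal E}_m=\sum_{j\le m}\|\pa\pa_t^ju\|,\qquad X=(\nabla^\alpha\pa u)_{|\alpha|\le2},
\]
so that $|X|\le C\beta$. By \eqref{p1}, $\pa_t\pa u$ is a smooth function of $Y$ and $\pa_tY$ is a smooth function of $X$, both vanishing at the origin. Moreover $\pa_tX=A(X)\nabla X+A_0(X)$ with $A_0(0)=0$. Hence a space-time derivative of order $j$ of $X$ is a sum of terms $c(X)\nabla^{\alpha_1}X\cdots\nabla^{\alpha_l}X$, with $l\ge1$ and total order at most $j$.

Let $D=\pa^\alpha$ with $|\alpha|=k\ge1$. Then $DF(Y)-F'(Y)DY$ is a sum of terms $F^{(l)}(Y)(D_1Y,\dots,D_lY)$ with $l\ge2$, $|D_i|\ge1$ and $\sum|D_i|=k$. Regarded as products of derivatives of $X$, they have total order at most $k-2$. Since $|F''(Y)|\le C\beta$, Lemma \ref{moser} gives
\begin{equation}\label{tame}
\|DF(Y)-F'(Y)DY\|\le C\beta^2{\mathcal N}_k .
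\end{equation}
In particular $\|\pa^\alpha F\|\le C\beta^2{\mathcal N}_m$ for $|\alpha|\le m-1$. Apply Lemma \ref{ell} to $\pa_t^ju$ and use induction on the number of space derivatives. This yields ${\mathcal N}_m\le C{\mathcal E}_m+C\beta^2{\mathcal N}_m$, so ${\mathcal N}_m\le C{\mathcal E}_m$ for small $\ve$.

The functions $\pa_t^ju$ vanish on $\pa\Omega$. By \eqref{tame}, for $1\le j\le m$,
\[
\Bigl\|\Bigl(\Box-\sum a^{ib}(Y)\pa_i\pa_b\Bigr)\pa_t^ju\Bigr\|\le C\beta^2{\mathcal N}_m,
\]
and $\|\Box u\|$ obeys the same bound. The matrices $a^{ib}(Y)$ are symmetric, and they and their first derivatives are $O(\beta^2)$. The usual energy identity therefore provides a quantity ${\mathcal E}$, comparable to ${\mathcal E}_m^2$, with ${\mathcal E}'\le C\beta^2{\mathcal E}$. Hence
\begin{equation}\label{en}
{\mathcal N}_m\le C\ve(1+t)^{C\ve^2},\qquad\text{so that}\qquad{\mathcal N}_m\lessapprox\ve .
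\end{equation}

We now use Sobolev's inequality and
\begin{equation}\label{int}
\|\vp\|_{C^m}\le C\|\vp\|_{C^0}^{1-m/k}\|\vp\|_{C^k}^{m/k},
\end{equation}
with $k$ large, to interpolate between \eqref{B} and \eqref{en}. Expressing time derivatives by the equation, we find for all $\alpha$
\begin{equation}\label{pt0}
|\pa^\alpha\pa u|\lessapprox\ve\jb t^{-1/2}.
\end{equation}
Also $|u|\le C\beta$ for $r\le2$, by integration from the nearest boundary point.

\subsection{Estimates of the generalized energy}
The function $\tilde u=\zeta u$ satisfies, in the whole plane,
\[
\Box\tilde u=F(\pa\tilde u,\nabla\pa\tilde u)+f_0 .
\]
Here $f_0$ is supported in $1\le r\le2$, and $|f_0|_m\lessapprox\ve\jb t^{-1/2}$ by \eqref{pt0}.

Let $D$ run over the products of at most $m$ of the fields $\pa_1,\pa_2,\pa_\theta$, where $m\ge1$. We have $|\pa\tilde u|_2\le C\beta$. We may thus repeat the proof of \eqref{tame} with the second case of Lemma \ref{moser}, taking for $X$ the derivatives of $\pa\tilde u$ of order at most two along these fields. The commutators of $D$ with $\nabla\pa$ are of lower order. The energy identity then provides a quantity ${\mathcal E}$, comparable to $\sum_D\|\pa D\tilde u\|^2$, with
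\[
{\mathcal E}'\le C\beta^2{\mathcal E}+C\sum_D\int_{r\le2}|Df_0||\pa_tD\tilde u|\,dx\le C\beta^2{\mathcal E}+C\ve^2\jb t^{-1+\delta}.
\]
In the last step we estimated both factors by \eqref{pt0}. Consequently
\begin{equation}\label{gen}
\|\pa D\tilde u\|\lessapprox\ve .
\end{equation}

\subsection{Pointwise estimates, part 1}
On each cylinder $j\le r\le j+1$, $j\ge2$, with coordinates $(r,\theta)$, every $C^k$ norm of $\pa u$ is $\lessapprox\ve$ by \eqref{gen}. The weight $\mu$ is comparable to a constant on such a cylinder, and $\mu\le C\jb t$ on the support of $u$. So \eqref{B}, \eqref{int}, \eqref{pt0} and the equation imply
\begin{equation}\label{pt1}
|\pa u|_m\lessapprox\ve\jb t^{-1/2}\mu^{-2/5}.
\end{equation}
Together with \eqref{B} this gives
\[
|F|\le C\ve^3\jb t^{-3/2}\mu^{-6/5},\qquad|F|_m\lessapprox\ve^3\jb t^{-3/2}\mu^{-6/5}.
\]
For $t\le1$, all derivatives of $u-\ve v$ are $O(\ve^3)$, by the energy and elliptic estimates for $\Box(u-\ve v)=F$. Applying Proposition \ref{main} to the source $\ve^{-3}\Box(\eta(u-\ve v))$, we get for every $m$ and $\delta>0$
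\begin{equation}\label{diff}
|\pa(u-\ve v)|_m\le C\ve^3\jb t^{-1/2}\bigl(\jb t^\delta\jb\sigma^{-1/2}+\jb r^{-1}\bigr).
\end{equation}

\subsection{Pointwise estimates, part 2}
Put
\[
U=\ve^{-1}r^{1/2}u,\qquad L=\pa_t+\pa_r,\qquad p=\tfrac12(\pa_r-\pa_t)U .
\]
In the coordinates $(t,\sigma,\theta)$, the coordinate derivatives are $L$, $\pa_\sigma=\pa_r$ and $\pa_\theta$. The equation reads
\begin{equation}\label{U}
(\pa_t-\pa_r)LU=-2Lp=r^{-2}\bigl(\pa_\theta^2+\tfrac14\bigr)U+\ve^{-1}r^{1/2}F .
\end{equation}
We write $\vp=O_*(A)$ if $|\vp|_m\lessapprox A$ for every $m$.

For $r\ge t/2\ge2$, \eqref{pt1} and integration in $r$ from $r=t+R$ give $U=O_*(\jb\sigma)$ and $\pa U=O_*(1)$. So the right side of \eqref{U} is $O_*(t^{-1})$. From now on we work in the zone
\[
t\ge t_*,\qquad-2t^{1/2}\le\sigma\le R,
\]
where $t_*$ is a large constant. Integrating \eqref{U} along incoming rays from $\sigma=R$ gives $LU=O_*(t^{-1/2})$. It follows that
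\begin{equation}\label{du}
\begin{gathered}
\ve^{-1}r^{1/2}\pa u=\hat\omega p+O_*(t^{-1/2}),\qquad Lp=O_*(t^{-1}),\\
\ve^{-1}r^{1/2}\nabla\pa u=\omega\otimes\hat\omega\,\pa_\sigma p+O_*(t^{-1/2}).
\end{gathered}
\end{equation}
Substituting this in \eqref{U}, we obtain
\begin{equation}\label{tr}
-2Lp=\ve^2t^{-1}G(\theta,p,\pa_\sigma p)+e,\qquad e=O_*(t^{-3/2}).
\end{equation}
Moreover, $p=O_*(\jb\sigma^{-1/2})$ by \eqref{lin}, \eqref{diff} and \eqref{du}.

By \eqref{lin}, the same computation applies to $\ve v$, with $F=0$ and for all times. The corresponding function $p^0$ satisfies $Lp^0=O_*(t^{-3/2})$. Hence $P_0=\lim_{t\to\infty}p^0$ exists, agrees with the limit in Section 1, and $p^0-P_0=O_*(t^{-1/2})$. Evaluating at $t=t_*+\sigma^2$, we find
\begin{equation}\label{P0}
|\pa^\alpha P_0|\le C_{\alpha,\delta}\jb\sigma^{-1/2+\delta},\qquad P_0=0\ \text{ for }\sigma\ge R .
\end{equation}
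Finally, \eqref{diff} and \eqref{du} give
\begin{equation}\label{pP0}
p-P_0=O_*\bigl(\ve^2\jb\sigma^{-1/2}+t^{-1/2}\bigr).
\end{equation}

\subsection{Pointwise estimates, final part}
Fix $k\ge6$. By \eqref{P0} and Lemma \ref{stab} with $Q=0$, the norms $\|P(\tau)\|_{(j)}$ are bounded on $[0,\tau_0]$ for every $j$. By \eqref{red}, so are the norms $\|\pa_\tau P\|_{(j)}$. These bounds do not involve $M$.

Suppose that $T\ge t_0:=\ve^{-1}$. Let $\chi$ be smooth, equal to $1$ on $[-1,\infty)$ and to $0$ on $(-\infty,-2]$, and put $\tilde p=\chi(\sigma/\sqrt t)\,p$. Then $\tilde p$ satisfies the equation in \eqref{tr} for all $\sigma$, with a new error $\tilde e$. The terms created by the cut-off are $O_*(t^{-1}\jb\sigma^{-1/2})$ and are supported where $|\sigma|\ge t^{1/2}$. Using also \eqref{P0} and \eqref{pP0}, we get
\[
\|\tilde e(t)\|_{(k)}\lessapprox t^{-21/20},\qquad\|\tilde p(t_0)-P_0\|_{(k)}\le C\ve^{1/25}.
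\]
Furthermore $\|P(\ve^2\log t_0)-P_0\|_{(k)}\le C\ve$. We pass to the variable $\tau=\ve^2\log t$ and apply Lemma \ref{stab} with $Q=P$, $d=\tilde p-P$ and $K=1$. The error integral equals $\int\|\tilde e\|_{(k)}dt$, which is $O(\ve^{1/25})$. A continuity argument verifies the hypothesis on $d$, and gives
\begin{equation}\label{cl}
\|\tilde p(t)-P(\ve^2\log t)\|_{(k)}\le C\ve^{1/25}\qquad(t_0\le t\le T).
\end{equation}
If $G\equiv0$, then $P=P_0$, and \eqref{cl} follows by direct integration without any restriction on $T$.

We can now improve \eqref{B}. If $t\ge t_0$ and $-t^{1/2}\le\sigma\le R$, then \eqref{du} and \eqref{cl} give
\[
|\pa u|_2\le(M_1+C\ve^{1/25})\,\ve\jb t^{-1/2}\jb\sigma^{-2/5},
\]
where $M_1$ is determined by $P$. If $t\le t_0$ or $\sigma\le-t^{1/2}$, then \eqref{lin} and \eqref{diff} with $\delta=1/20$ give
\[
|\pa u|_2\le(M_2+C\ve)\,\ve\jb t^{-1/2}\mu^{-2/5},
\]
where $M_2$ is determined by $v$. We choose $M=4\max\{M_1,M_2\}$, enlarging it if necessary so that \eqref{B} holds strictly at $t=0$. For small $\ve$, \eqref{B} then holds with $M/2$. By continuity and \eqref{en}, we conclude that $T_\ve>\exp(\tau_0\ve^{-2})$, and that $T_\ve=\infty$ if $G\equiv0$. The estimate \eqref{prof} follows from \eqref{du} and \eqref{cl} with $k\ge m+2$. \qed

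\section{Proof of Theorem \ref{T2}}

Now \eqref{red} reads $2\pa_\tau P=gP^3$, so that
\[
P=P_0(1-\tau\Theta)^{-1/2},\qquad\Theta=gP_0^2,\qquad\tau_*=1/\max\Theta .
\]
In view of Theorem \ref{T1}, it suffices to derive a contradiction from the assumption that $T_\ve>\exp(\tau_2\ve^{-2})$ along a sequence $\ve\to0$, where $\tau_*<\tau_2<\infty$. We use the coordinates $(\tau,\sigma,\theta)$, in which $\pa_\tau=\ve^{-2}tL$. A coefficient is called {\it negligible} if it is $O(\ve^j)$ for every $j$, together with all its derivatives, locally uniformly in $\tau>0$. Negative powers of $t$ and $r$ are negligible.

\subsection{A symmetric system}
Put
\[
h=\frac{t^{1/2}}{\ve r},\quad n=\frac{\ve^2}{2t},\quad q=\pa_\tau U,\quad w=h\pa_\theta U,\quad{\mathcal T}=(1+n)\pa_\tau-\pa_\sigma .
\]
Then $\pa_\sigma U=p+nq$. From this and \eqref{U} we obtain
\begin{align*}
2\pa_\tau p+h\pa_\theta w&=H,\\
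2n\pa_\tau q-2\pa_\sigma q-h\pa_\theta w&=-H+q/t,\\
{\mathcal T}w+h\pa_\theta p-h\pa_\theta q&=({\mathcal T}\log h)\,w,\\
{\mathcal T}U&=q-p,
\end{align*}
where $H=-h^2U/4-(t/r)F(\ve^{-1}r^{1/2}\pa u)$. The vector $\ve^{-1}r^{1/2}\pa u-\hat\omega p$ is a combination of $q,w,U$ with negligible coefficients. Thus $H-gp^3$ is the sum of a linear and a cubic form in $V=(p,q,w,U)$ with negligible coefficients. Also ${\mathcal T}\log h+1/(2\ve^2)$ is negligible. With $J={\rm diag}(0,0,1,0)$, the system takes the form
\begin{equation}\label{sys}
A^\tau\pa_\tau V+A^\sigma\pa_\sigma V+A^\theta\pa_\theta V+\tfrac1{2\ve^2}JV={\mathcal B}V+{\mathcal C}(V).
\end{equation}
Here
\[
A^\tau={\rm diag}(2,2n,1+n,1+n),\qquad A^\sigma=-{\rm diag}(0,2,1,1),
\]
the matrix $A^\theta$ is symmetric and negligible, and ${\mathcal C}$ is a cubic form with $J{\mathcal C}=0$. The coefficients of ${\mathcal B}$ and ${\mathcal C}$ converge as $\ve\to0$.

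Put
\[
\bar\Theta(\sigma)=\max_{\sigma'\ge\sigma,\,\theta}\Theta(\sigma',\theta),\qquad{\mathcal D}=\{0<\tau<\tau_2,\ \tau\bar\Theta(\sigma)<1\}\times S^1 .
\]
On ${\mathcal D}$ we define
\[
U^0=-\int_\sigma^RP\,d\sigma',\qquad V^0=(P,\pa_\tau U^0,0,U^0).
\]
This function is smooth, satisfies $JV^0=0$, and solves \eqref{sys} up to a negligible error.

\subsection{Convergence beyond $\tau_*$}
We claim that
\begin{equation}\label{conv}
V\to V^0\quad\text{in }C^\infty_{\rm loc}({\mathcal D}).
\end{equation}

First let $0<\tau<\tau_*$, with $\sigma$ bounded. The field $\Gamma=(t+r)L$ commutes with $\pa_t-\pa_r$. By \eqref{U}, $(\pa_t-\pa_r)\Gamma U$ is a polynomial in derivatives of $U$, whose coefficients remain bounded under $\Gamma$ and $Z$. Integration along incoming rays and induction on $j$ give $\Gamma^jU=O_*(1)$ for all $j$. Hence the term $\ve^{-2}te$ arising from \eqref{tr} tends to zero with all its derivatives in $(\tau,\sigma,\theta)$, and so do $LU$ and $w$. By \eqref{cl}, $p\to P$ with all derivatives in $(\sigma,\theta)$, and \eqref{tr} extends this to the derivatives in $\tau$. Integrating $\pa_\sigma U=p+LU/2$ proves \eqref{conv} for $\tau<\tau_*$.

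Next let $\tau_*/2<\bar\tau<\tau_2$ and $\bar\sigma\le R$ satisfy $\bar\tau\bar\Theta(\bar\sigma)<1$. Choose $\kappa_0>0$ with $\kappa_0(R+1-\bar\sigma)<\tau_*/4$. We foliate the region $\{\tau\le\bar\tau,\ \bar\sigma\le\sigma\le R+1\}$ by the slices
\[
\tau-\kappa_0(\sigma-\bar\sigma)=c,\qquad\tau_*/2\le c\le\bar c,
\]
where $\bar c<\bar\tau$ is arbitrary. The first slice lies in $0<\tau<\tau_*$, and the matrix $A^\tau-\kappa_0A^\sigma$ is uniformly positive. In the energy identity the boundary terms have the good sign, since $A^\tau\ge0$, $-A^\sigma\ge0$, and $V=V^0=0$ for $\sigma\ge R$. The large term $J/(2\ve^2)$ is non-negative and commutes with differentiation.

We apply this identity to all derivatives of $V-V^0$ in $(\tau,\sigma,\theta)$ of order at most $k$, where $k\ge4$. Let $y(c)$ be the sum of their $L^2$ norms on a slice. As long as $y\le1$, Sobolev's inequality on the slices gives
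\[
y(c)\le o(1)+C\int_{\tau_*/2}^cy(c')\,dc',
\]
with $C$ independent of $\ve$. Hence $y\to0$, and \eqref{conv} follows.

\subsection{A space-like blow-up point}
The function $\bar\Theta$ is Lipschitz and decreases from $1/\tau_*$ to $0$. So there is a point of differentiability $\sigma_1$ with
\[
\bar\Theta'(\sigma_1)<0,\qquad\tau_1:=1/\bar\Theta(\sigma_1)<\tau_2 .
\]
The maximum defining $\bar\Theta(\sigma_1)$ is attained at a point $(\sigma_1,\theta_1)$, since otherwise $\bar\Theta$ would be constant to the right of $\sigma_1$. We have $\Theta\le\bar\Theta$, with equality at this point. Therefore $\Sigma=1/\Theta$ satisfies there
\[
\pa_\theta\Sigma=0,\qquad\kappa:=\pa_\sigma\Sigma=(1/\bar\Theta)'(\sigma_1)>0 .
\]

Near $z_1=(\tau_1,\sigma_1,\theta_1)$, $P$ is a non-vanishing smooth multiple of $(\Sigma-\tau)^{-1/2}$. Split the integral defining $U^0$ at a fixed point slightly to the right of $\sigma_1$. The outer part is smooth near $z_1$. In the inner part we take $\Sigma$ as the variable of integration. This shows that $U^0=(\Sigma-\tau)^{1/2}f_1+f_2$, and hence
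\begin{equation}\label{sing}
V^0=(\Sigma-\tau)^{-1/2}f_3+f_4,
\end{equation}
with functions $f_i$ smooth near $z_1$. The first component of $f_3(z_1)$ is non-zero, and $Jf_3(z_1)=0$.

Introduce the coordinates
\[
s=\tau-\tau_1-\kappa(\sigma-\sigma_1),\qquad y=c_0(\sigma-\sigma_1,\theta-\theta_1),
\]
where $c_0>0$ is small. Then $\Sigma-\tau=-s+O(|y|^2)$. The coefficient $A^0=A^\tau-\kappa A^\sigma$ of $\pa_s$ in \eqref{sys} is diagonal and positive. We replace $V$ by a constant multiple of $(A^0)^{1/2}V$, and transform $V^0$ by the limit of this substitution. The system becomes
\begin{equation}\label{nf}
\pa_sV+A^1\pa_{y_1}V+A^2\pa_{y_2}V+\Lambda JV={\mathcal B}V+{\mathcal C}(V),\qquad J{\mathcal C}=0,
\end{equation}
with the constant $\Lambda=1/(2(1+\kappa)\ve^2)$. The matrices $A^j$ are symmetric and converge to constant matrices $A_*^j$, of norm at most $1/4$ if $c_0$ is small. The commutators $\Lambda[J,A^j]$ are negligible, because $A^1$ is diagonal and $A^2$ is negligible.

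By \eqref{sing},
\[
\lambda^{1/2}V^0(\lambda s,\lambda y)\to(-s)^{-1/2}\be_*\qquad(\lambda\to0)
\]
in $C^\infty_{\rm loc}(s<0)$, where $J\be_*=0$. We choose the constant multiple above so that the first component of $\be_*$ is $1$. The limit of ${\mathcal C}$ at $z_1$ depends only on the first component $V^1$. Passing to the limit in the equation for $V^0$ shows that it equals ${\mathcal C}_*(V)=\frac12(V^1)^3\be_*$.

The following proposition is proved in Appendix B. We write $A=(A^1,A^2)$ and ${\mathcal Q}=[-1,1]\times\overline{B_2}$.

\begin{proposition}\label{blow}
Let $A_*^1,A_*^2$ be symmetric matrices of norm at most $1/4$. Let $\be_*\in\R^4$ satisfy $\be_*^1=1$ and $J\be_*=0$, and put ${\mathcal C}_*(V)=\frac12(V^1)^3\be_*$. There are $k$ and $\eta_0>0$ with the following property. If the $A^j$ are symmetric, ${\mathcal C}$ is cubic and $\Lambda\ge0$ is constant, then \eqref{nf} has no smooth solution on ${\mathcal Q}$ with
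\[
\bigl\|(A-A_*,\ {\mathcal C}-{\mathcal C}_*,\ {\mathcal B},\ \Lambda[J,A])\bigr\|_{C^k({\mathcal Q})}+\|V(-1)-\be_*\|_{H^k(B_2)}\le\eta_0 .
\]
\end{proposition}

For small $\lambda$, the set $\lambda{\mathcal Q}$ lies in $0<\tau<\tau_2$. Its bottom $\{s=-\lambda,\ |y|\le2\lambda\}$ lies in ${\mathcal D}$, because $\bar\Theta$ is differentiable at $\sigma_1$. The function $\lambda^{1/2}V(\lambda s,\lambda y)$ is smooth on ${\mathcal Q}$. It solves a system of the form \eqref{nf}, in which ${\mathcal B}$ and $\Lambda$ are multiplied by $\lambda$. We first fix $\lambda$ small, and then take $\ve$ small. By \eqref{conv}, the inequality of Proposition \ref{blow} is satisfied. This contradiction proves Theorem \ref{T2}. \qed

\section{Proof of Theorem \ref{T3}}

The passage from a large resolvent to quasimodes is in the spirit of Stefanov \cite{St}. The use of trapped waves to obstruct decay goes back to Ralston \cite{Ra}.

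\subsection{Quasimodes}
If (H) fails, there are $b\ge2$, $\lambda_j\to\infty$, and $f_j$ supported in $B_b$ with $\|f_j\|\le1$, such that $y_j=\Res(\lambda_j)f_j$ satisfies
\[
Y_j:=\|y_j\|_{L^2(\Omega_{5b})}\ge\lambda_j^j .
\]
We omit the index $j$. For $r\ge b$ we have $y=\sum_mc_mH_m(\lambda r)e^{im\theta}$, where the $H_m$ are the Hankel functions of the first kind. Green's formula gives
\[
4\sum_m|c_m|^2={\rm Im}\int_{r=b}\bar y\,\pa_ry\,dS\le Y .
\]
We use two classical facts \cite[\S13.74]{W}: $|H_m(x)|$ decreases in $x>0$, and $(x^2-m^2)^{1/2}|H_m(x)|^2\le2/\pi$ for $x>|m|$. By the second, $|H_m(\lambda r)|\le C$ for $|m|\le3\lambda b$ and $r\ge4b$. For $|m|>3\lambda b$, Bessel's equation shows that $\Phi(r)=|H_m(\lambda r)|^2$ satisfies
\[
(r\pa_r)^2\Phi\ge2(m^2-\lambda^2r^2)\Phi\ge m^2\Phi\qquad(b\le r\le2b).
\]
Since $\Phi$ decreases, it follows that $\Phi(r)\le\Phi(b)/\cosh(m\log2)$ for $r\ge2b$. Elliptic regularity and the trace theorem give $\|y\|_{L^2(r=b)}\le C\lambda Y$. Altogether,
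\[
\|y\|_{L^2(4b<r<7b)}^2\le C(Y+2^{-\lambda}\lambda^2Y^2).
\]
Multiply $y$ by a cut-off which equals $1$ on $B_{5b}$ and is supported in $B_{6b}$. Take the larger of the real and imaginary parts, and normalize. By the interior elliptic estimate we obtain real functions $\vp_j\in H^2\cap H_0^1(\Omega)$, supported in $B_{6b}$, with
\begin{equation}\label{qm}
\|\vp_j\|=1,\qquad\|(\Delta+\lambda_j^2)\vp_j\|=O(\lambda_j^{-n})\quad\text{for every }n .
\end{equation}

\subsection{Choice of the data}
Let ${\mathcal X}$ be the Fr\'echet space of real smooth functions on $\R^2$ supported in $\overline{\Omega_{7b}}$. Its elements vanish to infinite order on $\pa\Omega$. For $\psi_1\in{\mathcal X}$, let $v$ be the linear solution with data $(0,\psi_1)$. Put $\alpha=0.99$. We claim that for some $\psi_1\in{\mathcal X}$
\begin{equation}\label{big}
\int_0^T\!\!\int_\Omega(\pa_tv)^4\,dxdt\ge T^\alpha\quad\text{along a sequence }T\to\infty .
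\end{equation}
Otherwise the uniform boundedness principle gives $k$ and $C$ such that
\begin{equation}\label{ub}
\|\pa_tv\|_{L^4((0,T)\times\Omega)}\le CT^{\alpha/4}\|\psi_1\|_{C^k}\qquad(T\ge1,\ \psi_1\in{\mathcal X}).
\end{equation}
We have $\|\nabla\vp_j\|\le2\lambda_j$ for large $j$. Cut off a boundary layer of width $c/\lambda_j$, with $c$ small, and mollify on a comparable scale. This produces $\psi_1\in{\mathcal X}$ with $\|\psi_1-\vp_j\|\le1/4$ and $\|\psi_1\|_{C^k}\le C\lambda_j^{k+1}$. By the spectral theorem, $\pa_tv=\cos(t\sqrt{-\Delta})\psi_1$ satisfies
\[
\|\pa_tv(t)-\cos(\lambda_jt)\vp_j\|\le\tfrac14+t\lambda_j^{-1}\|(\Delta+\lambda_j^2)\vp_j\| .
\]
Fix $n$ and put $T=\lambda_j^n$. By \eqref{qm}, the right side is at most $1/2$ for $t\le T$ and large $j$. Hence $\|\pa_tv(t)\|_{L^2(\Omega_{6b})}\ge|\cos\lambda_jt|-1/2$, and the left side of \eqref{ub} is at least $cT^{1/4}$. This contradicts \eqref{ub} when $n(1-\alpha)>4(k+1)$, and proves \eqref{big}.

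\subsection{Blow-up}
In \eqref{ex} we take $\phi=0$ and $\psi=(\psi_1,0,0)$. These data vanish to infinite order on $\pa\Omega$, so they are compatible for every $\ve$. Let $T$ be a large member of the sequence in \eqref{big}. Put $\ve=T^{-1/15}$, and suppose that $T_\ve>3T$. Since $u_1=\ve v$,
\[
\frac d{dt}\int_\Omega(\pa_tu_2\,\pa_tv+\nabla u_2\cdot\nabla v)\,dx=\ve^3\int_\Omega(\pa_tv)^4dx .
\]
The energy of $v$ is conserved, so $\|\pa u_2(t)\|\ge c\ve^3T^\alpha$ for $t\ge T$.

Let $\rho>0$ be the harmonic function in $\Omega$ which vanishes on $\pa\Omega$ and for which $\rho-\log r$ is bounded at infinity. By Hopf's lemma, $\rho\ge c\min\{1,{\rm dist}(x,\pa\Omega)\}$. Therefore
\[
\int_{\Omega_{4T}}\rho^{-1/2}dx\le CT^2,\qquad\int_{\Omega_{4T}}\rho\,dx\le CT^2\log T .
\]
The function $I(t)=\int\rho\,\pa_tu_3\,dx$ satisfies $I(0)=0$ and, by Green's formula,
\[
I'=\int\rho\,\bigl(|\pa u_2|^6+(\pa_tu_3)^4\bigr)dx\ge0 .
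\]
For $T\le t\le3T$ the solution is supported in $B_{4T}$, so H\"older's inequality gives
\[
I'\ge cT^{-4}(\ve^3T^\alpha)^6+c(T^2\log T)^{-3}I^4 .
\]
The first term yields $I(2T)\ge c\ve^{18}T^{6\alpha-3}$. The second, integrated over $[2T,3T]$, yields $I(2T)^3\le CT^5(\log T)^3$. Thus
\[
T^{0.22}=\ve^{54}T^{18\alpha-14}\le C(\log T)^3,
\]
which is false for large $T$. Hence $T_\ve\le3\ve^{-15}$. The last assertion of the theorem follows from this and Theorem \ref{T1}. \qed

\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}
\section*{Appendix A: Proof of Lemma \ref{loc}}

Deducing decay from resolvent bounds is a classical procedure; see \cite{CDY} for closely related results in the plane. Let $\chi\in C_0^\infty(\R^2)$ equal $1$ on $B_{2b+1}$. The operator $\chi\Res(\lambda)\chi$ is holomorphic near $\{{\rm Im}\,\lambda\ge0\}\setminus\{0\}$.

For small $\lambda$ we use \cite[Theorem 1 and Remark 2]{CD}. It states that
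\[
\chi\Res(\lambda)\chi=\sum_{j\ge0}\sum_{k=-j-1}^jC_{j,k}\,\lambda^{2j}(\log\lambda-a)^k,
\]
with bounded operators $C_{j,k}$ and a constant $a$. The series converges absolutely, uniformly in sectors near $0$, and may be differentiated term by term. Thus $\chi\Res\chi$ is continuous at $0$ in the closed upper half-plane, and there
\begin{equation}\label{lowf}
\|\pa_\lambda^j(\chi\Res\chi)\|\le C|\lambda|^{-j}\bigl|\log|\lambda|\bigr|^{-2}\qquad(j=1,2,\ |\lambda|\text{ small}).
\end{equation}

For large real $\lambda$ we use a form of Vodev's identity (cf.\ \cite[Section 2.3]{CD}). Let $\Res_0$ be the free resolvent. We have
\[
\Res'=2\lambda\Res^2,\qquad\zeta\Res=\Res_0(\zeta-[\Delta,\zeta]\Res),\qquad\Res\zeta=(\zeta+\Res[\Delta,\zeta])\Res_0
\]
for ${\rm Im}\,\lambda>0$, and therefore
\[
\Res'=2\lambda\Res(1-\zeta^2)\Res+(\zeta+\Res[\Delta,\zeta])\,\Res_0'\,(\zeta-[\Delta,\zeta]\Res).
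\]
After multiplication by $\chi$ on both sides, every resolvent stands between compactly supported cut-offs, so the identity extends to real $\lambda\ne0$. By (H) and elliptic regularity, the cut-off resolvents are polynomially bounded from $L^2$ to $H^1$. The same is true of the derivatives of the free one. Hence $(\chi\Res\chi)'$ is polynomially bounded, and by one more differentiation so is $(\chi\Res\chi)''$. Negative $\lambda$ are handled by taking adjoints.

Put
\[
K(t)=\chi\frac{\sin(t\sqrt{-\Delta})}{\sqrt{-\Delta}}\chi,\qquad e_l(t)=\frac{t^{l-1}e^{-t}}{(l-1)!}\qquad(t\ge0),
\]
and extend both by zero to $t<0$. The convolution $K_l=K*e_l$ has the Fourier--Laplace transform $(1-i\lambda)^{-l}\chi\Res(\lambda)\chi$. For large $l$, this transform and its first two derivatives are integrable at infinity on the real axis. For large $t$, we deform the contour in the inversion formula over the upper semicircle $|\lambda|=1/t$ and integrate by parts twice. By \eqref{lowf},
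\[
\|K_l(t)\|\le C\jb t^{-1}(\log(2+t))^{-2};
\]
for bounded $t$ this is trivial. The bound is integrable, and its convolution with $\jb t^{-\rho}$ is $O(\jb t^{-\rho})$ for $0\le\rho\le1$. Since
\[
\chi\,\pa_t^jS[f]=K_l*(1+\pa_t)^l\pa_t^jf,
\]
all time derivatives of $S[f]$ have the required decay in $L^2(\Omega_{2b+1})$. Local elliptic regularity for $\Delta S[f]=\pa_t^2S[f]-f$ and Sobolev's inequality complete the proof. \qed

\renewcommand{\theequation}{B.\arabic{equation}}
\setcounter{equation}{0}
\section*{Appendix B: Proof of Proposition \ref{blow}}

We show that closeness to a family of explicit singular solutions improves at each step of a rescaling. The device of descending from singular high order energy estimates to sharp low order ones is familiar from work on stable blow-up, for instance \cite{Sp}.

Put $\Pi V=V^1\be_*$. This is a projection with $\Pi J=J\Pi=0$, and ${\mathcal C}_*'(\be_*)=\frac32\Pi$. Fix an integer $l\ge\frac32|\be_*|$, so that $l\ge2$, and put $k=2l+2$. Write $\Xi=(A,{\mathcal C})$ for the coefficients, and $\Xi_0=(A_0,{\mathcal C}_0)$ for their value at $(-1,0)$.

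The matrix $I-3\Pi$ is invertible. So for small $\xi\in\R^2$ and $\Xi_0$ near $\Xi_*=(A_*,{\mathcal C}_*)$, the equation
\[
(I-A_0\cdot\xi)\be=2{\mathcal C}_0(\be)
\]
has a solution $\be=\be(\xi,\Xi_0)$ near $\be_*$ which depends smoothly on the parameters. The functions
\[
V_{T,\xi}=(T-s+\xi\cdot y)^{-1/2}\,\be(\xi,\Xi_0)
\]
solve $\pa_sV+A_0\cdot\nabla V={\mathcal C}_0(V)$. Since $J{\mathcal C}_0=0$, we also have
\begin{equation}\label{Je}
(I-A_0\cdot\xi)\,\Lambda J\be=\Lambda[J,A_0\cdot\xi]\,\be .
\end{equation}

We shall choose $\vartheta>0$ small, and then $\nu>0$ small depending on $\vartheta$. The constants $C$ and $K$ are independent of $\vartheta,\nu,\delta$ and $\Lambda$. Suppose that for some $\xi$ and some $0<\delta\le\nu$,
\begin{equation}\label{ind}
\begin{gathered}
|\xi|+|\Xi_0-\Xi_*|\le\nu,\qquad\|(V-V_{0,\xi})(-1)\|_{H^k(B_2)}\le\delta,\\
\|(\Xi-\Xi_0,\ {\mathcal B},\ \Lambda[J,A])\|_{C^k({\mathcal Q})}\le\nu\delta .
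\end{gathered}
\end{equation}

{\it Step 1: energy estimate and descent.}
Let $|T'|+|\xi'-\xi|\le K\delta$, and put $W=V-V_{T',\xi'}$. For $-1\le s\le-\vartheta$ and $|y|\le1-s$ we have
\begin{equation}\label{W}
\pa_sW+A\cdot\nabla W+\Lambda JW=\frac3{2|s|}\Pi W+f .
\end{equation}
By \eqref{Je} and \eqref{ind}, as long as $\|W\|_{H^k}\le1$,
\[
\|f\|_{H^k}\le C_\vartheta\bigl(\nu\delta+\nu\|W\|_{H^k}+\|W\|_{H^k}^2\bigr),
\]
where the norms are taken on $B_{1-s}$. The speed of propagation is less than $1$, and $\Lambda J\ge0$. So the energy inequality gives
\[
\frac d{ds}\|W\|_{H^k}\le\Bigl(\frac l{|s|}+C\Bigr)\|W\|_{H^k}+\|f\|_{H^k}.
\]
Since $\|W(-1)\|_{H^k}\le C\delta$, a continuity argument shows that for small $\nu$
\begin{equation}\label{top}
\|f\|_{H^k}\le\delta,\qquad\|W(s)\|_{H^k}\le C\delta|s|^{-l}.
\end{equation}
Now regard \eqref{W} as an ordinary differential equation in $s$ with the source $f-A\cdot\nabla W$. Its propagator from $s'$ to $s\ge s'$ is
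\begin{equation}\label{prop}
(s'/s)^{3/2}\,\Pi+e^{-\Lambda(s-s')J}(I-\Pi).
\end{equation}
Hence, for $1\le j\le k$,
\[
\|W(s)\|_{H^{j-1}(B_1)}\le C|s|^{-3/2}\Bigl(\delta+\int_{-1}^s|s'|^{3/2}\|W(s')\|_{H^j(B_1)}\,ds'\Bigr).
\]
Starting from \eqref{top} and losing one derivative each time, we improve the exponent from $l$ to $l-1,\dots,2$, and finally to $3/2$. This takes $l-1$ steps. By Sobolev's inequality,
\begin{equation}\label{des}
|\nabla^jW(s,y)|\le C\delta|s|^{-3/2}\qquad(j\le l+1,\ |y|\le1).
\end{equation}

{\it Step 2: choice of the parameters.}
We first use \eqref{des} with $(T',\xi')=(0,\xi)$. It shows that at the point $(-\vartheta,0)$, the value and the spatial gradient of $(V^1)^{-2}$ differ by at most $C\delta$ from those of $(V^1_{0,\xi})^{-2}$. For $V_{T',\xi'}$, this value and gradient are $(T'+\vartheta,\xi')/\be^1(\xi',\Xi_0)^2$. The derivative of this expression in $(T',\xi')$ is close to the identity. Hence there are $T',\xi'$ with $|T'|+|\xi'-\xi|\le K\delta$, for a fixed $K$, such that $W=V-V_{T',\xi'}$ satisfies
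\[
\Pi W(-\vartheta,0)=0,\qquad\Pi\nabla W(-\vartheta,0)=0 .
\]

We apply Step 1 to this $W$ and work on the line $y=0$. By \eqref{des}, $\nabla W$ solves the same ordinary differential equation with a source $O(\delta|s|^{-3/2})$. Using \eqref{prop}, we integrate $\Pi\nabla W$ backward from $-\vartheta$ and $(I-\Pi)\nabla W$ forward from $-1$. This gives $|\nabla W(s,0)|\le C\delta|s|^{-1/2}$. The source in the equation for $W$ is therefore integrable, and $|(I-\Pi)W(s,0)|\le C\delta$. In particular,
\begin{equation}\label{jet}
|W(-\vartheta,0)|\le C\delta,\qquad|\nabla W(-\vartheta,0)|\le C\delta\vartheta^{-1/2}.
\end{equation}

{\it Step 3: rescaling.}
Put $\lambda=T'+\vartheta\in[\vartheta/2,2\vartheta]$ and
\[
\tilde V(s,y)=\lambda^{1/2}V(T'+\lambda s,\lambda y).
\]
This function solves a system of the same form on ${\mathcal Q}$, and $(\tilde V-V_{0,\xi'})(-1,y)=\lambda^{1/2}W(-\vartheta,\lambda y)$. We estimate the derivatives of order $j$ of the last function in $L^2(B_2)$.
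\begin{itemize}
\item For $j\le1$, Taylor's formula, \eqref{jet} and \eqref{des} give $C\delta\vartheta^{1/2}$.
\item For $2\le j\le l+1$, \eqref{des} gives $C\delta\vartheta^{j-1}$.
\item For $l+2\le j\le k$, \eqref{top} gives $C\delta\vartheta^{j-l-1/2}$.
\end{itemize}
The $H^k$ norm is thus at most $C\delta\vartheta^{1/2}\le\delta/4$, if $\vartheta$ is small. The frozen coefficients change by at most $\nu\delta$. This changes $V_{0,\xi'}(-1)$ by at most $C\nu\delta\le\delta/4$. The last norm in \eqref{ind} becomes at most $C\vartheta\nu\delta\le\nu\delta/2$. So the second and third inequalities in \eqref{ind} hold for $\tilde V$ and $\xi'$, with $\delta/2$ in place of $\delta$. The left side of the first has increased by at most $(K+1)\delta$.

Take $\delta=\nu/(4K+4)$ and $\xi=0$. For small $\eta_0$, the hypothesis of the proposition implies \eqref{ind}, with $\nu/2$ in the first inequality. The increments add up to at most $\nu/2$, so the rescaling can be repeated indefinitely. Each rescaled solution has modulus at least $1/2$ at $(-1,0)$. Therefore $\sup_{\mathcal Q}|V|\ge\frac12(2\vartheta)^{-j/2}$ for every $j$, which is impossible for a smooth function on ${\mathcal Q}$. \qed

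\end{document}
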